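\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EKT}{\mathbb{E}(\kappa,\tau)}
\newcommand{\Nil}{\mathrm{Nil}_3}
\newcommand{\PSL}{\widetilde{\mathrm{PSL}}_2(\R)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\underline{Step #1:}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title[Flexible CMC tori and non-periodic annuli]{Flexible constant mean curvature tori and non-periodic annuli in homogeneous spaces}
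\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Berger spheres with long fibers contain families of arbitrarily large dimension of pairwise non-congruent embedded tori with the same constant mean curvature. In Heisenberg space we find properly embedded annuli of constant mean curvature which are not periodic. Moreover, every non-round Berger sphere contains embedded constant mean curvature tori without continuous symmetries, which answers a question of K\"ase and Torralbo.
\end{abstract}

\maketitle

\section{Introduction}

Embedded annuli and tori of constant mean curvature (CMC for short) are rigid objects in space forms. By work of Meeks~\cite{Mee88} and of Korevaar, Kusner, and Solomon~\cite{KKS89}, a properly embedded CMC annulus with $H\neq0$ in $\R^3$ is a Delaunay surface. The same holds in $\mathbb H^3$ for $H>1$~\cite{KKMS92}. Brendle~\cite{Bre13} and Andrews and Li~\cite{AL15} proved that embedded CMC tori in the round sphere are rotational, and up to congruence only finitely many have a given mean curvature. Part of this picture survives in the homogeneous spaces $\EKT$ with $\tau=0$. Mazet~\cite{Maz15} showed that a properly embedded CMC annulus in $\mathbb H^2\times\R$ at bounded distance from a vertical geodesic is rotational. On the other hand, Manzano and Torralbo~\cite{MT22} found embedded CMC tori in $\mathbb S^2\times\R$ with only discrete symmetries.

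This paper concerns the case $\tau\neq0$, that is, the Berger spheres, Heisenberg space $\Nil$, and $\PSL$. The simplest examples there are the \emph{Hopf cylinders} and \emph{Hopf tori}, the preimages of circles in the base. Further embedded rotational tori in Berger spheres are due to Torralbo~\cite{Tor10} and to Liu and Ma~\cite{LM26}. De Lima, de Lira, and Piccione~\cite{LLP14} proved that CMC tori bifurcate from Hopf tori. Tubes along non-vertical geodesics were constructed by Manzano~\cite{Man24} and K\"ase~\cite{Kas24}, and K\"ase and Torralbo~\cite{KT24} studied their embeddedness. In view of these examples, the last two authors asked whether every CMC torus in a Berger sphere is invariant by a $1$-parameter group of isometries, or whether the tubes bifurcate.

Our aim is to show that neither symmetry nor finiteness survives for $\tau\neq0$. The reason is that horizontal curves on a Hopf cylinder do not close up. After scaling, the cylinder is flat with Jacobi operator $\Delta+1$, and its closed geodesics have length $2\pi\sqrt{1+c^2}$, where
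\[
c=\frac{2\tau}{2H+\sqrt{4H^2+\kappa}}.
\]
If $c$ is large, the \emph{simply covered} cylinder therefore carries many bounded Jacobi fields. The difficulty is to integrate their superpositions. Bifurcation theory alone leaves one obstruction for the phase of each wave. We remove these obstructions with the conservation laws of a complex sinh-Gordon equation.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:sinh} derives the sinh-Gordon equation and its conservation laws. Section~\ref{sec:flex} constructs the families of tori, and Section~\ref{sec:annuli} treats annuli without assuming periodicity. Section~\ref{sec:tubes} proves that the tubes bifurcate. A \emph{symmetry} of a surface will always mean an ambient isometry preserving it. Our results are collected in the following statement.

\begin{theo*}
Let $\tau>0$ and $\kappa\neq4\tau^2$.
\begin{itemize}\setlength{\itemsep}{4pt}
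\item For every $d$ there is $\delta>0$ such that each Berger sphere with $\kappa<\delta\tau^2$ contains a smooth $d$-parameter family of pairwise non-congruent embedded CMC tori. They all have the same mean curvature, area, and enclosed volume, and each has only finitely many symmetries (Thm.~\ref{theo:flex}).
\item For $-\delta\tau^2<\kappa\leq0$ there is a $d$-parameter family of pairwise non-congruent properly embedded CMC annuli with the same mean curvature and the same screw motion period (Thm.~\ref{theo:flex}).
\item Let $\kappa\leq0$, $H>0$, $4H^2+\kappa>0$, and $\sqrt{1+c^2}\notin\Z$. The properly embedded annuli of mean curvature $H$ near the Hopf cylinder depend on at least $2\lfloor\sqrt{1+c^2}\rfloor$ parameters (Thm.~\ref{theo:moduli}).
\item If moreover $c>\sqrt3$, then for all but countably many $H$ some of these annuli have only finitely many symmetries. In particular, they are not periodic. In $\Nil$ the condition reads $H<\tau/(2\sqrt3)$ (Thm.~\ref{theo:nonperiodic}).
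\item In every non-round Berger sphere, embedded CMC tori without continuous symmetries bifurcate from the tubes along each closed non-vertical geodesic (Thm.~\ref{theo:tubes}).
\end{itemize}
\end{theo*}

The last item answers the question of K\"ase and Torralbo for all non-round Berger spheres. The first shows much more: embedded CMC tori of given mean curvature need not be isolated modulo isometries, and the dimension of their moduli space has no bound independent of the Berger sphere. Similarly, the fourth item shows that the Korevaar--Kusner--Solomon theorem fails in $\Nil$ even if ``Delaunay surface'' is weakened to ``periodic surface''. We do not classify embedded tori, and we do not address the Alexandrov problem in $\Nil$. For the recent solution of the isoperimetric problem there, see Espinar and Mira~\cite{EM26}.

Several ideas we use are not ours. The sinh-Gordon equation for CMC surfaces in $\Nil$ is due to Berdinsky~\cite{Ber12}. Continuous deformations of \emph{immersed} CMC tori in space forms come from the theory of Pinkall and Sterling~\cite{PS89} and Bobenko~\cite{Bob91}. Ercolani, Kn\"orrer, and Trubowitz~\cite{EKT93} and Jaggy~\cite{Jag94} obtained immersed tori of large spectral genus in $\R^3$ by opening many resonances at once. Removing obstructions by conserved quantities is familiar from the balancing conditions of Kapouleas~\cite{Kap90}. The new point is that for $\tau\neq0$ the whole integrable hierarchy acts on \emph{embedded} surfaces.

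\section{Preliminaries}\label{sec:prelim}

We recall a model of $\EKT$, describe the Hopf cylinders, and list the structure equations of a surface. We always assume $\tau>0$ and $\kappa\neq4\tau^2$.

\subsection{The spaces $\EKT$ and their Hopf cylinders}

Let $\sn$ solve $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$, and put $\cs=\sn'$. As in~\cite{KT24} we use the metric
\begin{equation}\label{eq:model}
dr^2+\sn^2(r)\,d\theta^2+\big(dz-4\tau\sn^2(\tfrac r2)\,d\theta\big)^2,\qquad\theta\in\R/2\pi\Z,
\end{equation}
oriented by $(r,\theta,z)$. For $\kappa\leq0$ this is $\EKT$ without the fiber $r=0$, which we call the \emph{axis}. For $\kappa>0$ we obtain the Berger sphere without two fibers by taking $z$ modulo $L=8\pi\tau/\kappa$. The unit Killing field $\xi=\partial_z$ satisfies $\overline\nabla_X\xi=\tau X\times\xi$.

Every isometry maps fibers to fibers and induces an isometry of the base~\cite{Dan07}. The isometries preserving the axis fix $r$ and act by $(\theta,z)\mapsto\pm(\theta,z)+(\theta_0,z_0)$. Those with the plus sign are the \emph{screw motions}.

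Until the end of Section~\ref{sec:annuli} we assume $\kappa<4\tau^2$, $H>0$, and $4H^2+\kappa>0$. We set
\begin{equation}\label{eq:constants}
\begin{gathered}
h=\sqrt{H^2+\kappa/4},\qquad\beta=\sqrt{\tau^2-\kappa/4},\\
D=H^2+\tau^2=h^2+\beta^2,\qquad c=\frac{\tau}{H+h}.
\end{gathered}
\end{equation}
The Hopf cylinder $C_H=\{r=r_H\}$, where $\cs(r_H)=2H\sn(r_H)$, has mean curvature $H$ with respect to the normal $-\partial_r$. We have $\sn(r_H)=1/(2h)$ and $4\tau\sn^2(r_H/2)=c/(2h)$. Hence, in the positively oriented coordinates
\[
x_1=-\theta,\qquad x_2=2hz-c\theta,
\]
the induced metric is $|dx|^2/(4h^2)$, and
\[
C_H=\R^2/\Z\gamma_1,\qquad\gamma_1=2\pi(1,c).
\]
The screw motions act on $C_H$ as the translations in $x$.

The \emph{graph} of a small function $\varphi$ on $C_H$ is the properly embedded surface $r=r_H+\varphi$. The Jacobi operator of $C_H$ is $4h^2(\Delta_x+1)$, so the mean curvature $\cH$ of the graph satisfies
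\begin{equation}\label{eq:linear}
\frac{H-\cH}{2h^2}=(\Delta_x+1)\varphi+\text{terms of higher order}.
\end{equation}

\begin{lem}\label{lem:axis}
Let $\Sigma$ and $\Sigma'$ be graphs of small functions on $C_H$, each invariant by a screw motion with non-trivial rotational part. Then every isometry mapping $\Sigma$ to $\Sigma'$ preserves the axis.
\end{lem}

\begin{proof}
Let $o$ be the projection of the axis. The projections of $\Sigma$ and $\Sigma'$ are bounded. If $\kappa>0$, they lie in the open hemisphere centered at $o$, because $H>0$. Each therefore lies in a unique smallest closed disc. The center of this disc is fixed by a non-trivial rotation about $o$, so it equals $o$.
\end{proof}

\subsection{Structure equations}

Consider an oriented surface with mean curvature function $\cH$, Gauss curvature $K$, and metric $\lambda|dw|^2$ in a conformal coordinate $w$. Let $\nu$ and $T$ be the normal component and the tangential part of $\xi$. Put $p=\mathrm{II}(\partial_w,\partial_w)$ and $A=\langle T,\partial_w\rangle$. The equations of Daniel~\cite{Dan07}, in the complex form of Fern\'andez and Mira~\cite{FM07}, read
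\begin{equation}\label{eq:structure}
\begin{aligned}
p_{\bar w}&=\tfrac\lambda2\big(\cH_w-4\beta^2\nu A\big),&
A_{\bar w}&=\tfrac\lambda2(\cH+i\tau)\nu,\\
\nu_w&=-(\cH-i\tau)A-2p\bar A/\lambda,\qquad&
4|A|^2&=\lambda(1-\nu^2).
\end{aligned}
\end{equation}
With $\Pi=4|p|^2/\lambda^2$, the Gauss equation and the Jacobi equation for the Killing field $\xi$ are
\begin{equation}\label{eq:gauss}
\begin{aligned}
K&=\cH^2+\tau^2-4\beta^2\nu^2-\Pi,\\
\Delta\nu&=-2\langle\nabla\cH,T\rangle-\big(2\cH^2+2\tau^2-4\beta^2(1-\nu^2)+2\Pi\big)\nu.
\end{aligned}
\end{equation}

\section{The sinh-Gordon equation}\label{sec:sinh}

We attach a complex solution of the sinh-Gordon equation to every CMC surface near $C_H$. We also need to know how the equation fails when the mean curvature is not constant.

\subsection{Derivation and linearization}

Using the \emph{constant} $H$, we define on any surface
\[
Q=2(H+i\tau)p+4\beta^2A^2,\qquad\sigma=h+i\beta\nu.
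\]
If $\cH\equiv H$, then $Q\,dw^2$ is the differential of Abresch and Rosenberg~\cite{AR05}. The following lemma is due to Berdinsky~\cite{Ber12} for CMC surfaces in $\Nil$. We include a direct proof.

\begin{lem}\label{lem:sinh}
If $\cH\equiv H$, then $Q_{\bar w}=0$ and
\begin{gather}
(H+i\tau)\nu_w=-|\sigma|^2A-Q\bar A/\lambda,\label{eq:nu}\\
(\log\sigma^2\lambda)_{w\bar w}=-\frac12\Big(\sigma^2\lambda-\frac{|Q|^2}{\sigma^2\lambda}\Big).\label{eq:sinh}
\end{gather}
On an arbitrary surface these three identities hold up to terms each of which contains as a factor $\cH-H$ or one of its first derivatives.
\end{lem}

\begin{proof}
Suppose $\cH\equiv H$. The first two equations in~\eqref{eq:structure} give $Q_{\bar w}=0$. Inserting $2(H+i\tau)p=Q-4\beta^2A^2$ into the third gives~\eqref{eq:nu}. Put
\[
s=\beta^2(1-\nu^2)=D-|\sigma|^2,\qquad X=\frac{4\re(Q\bar A^2)}{\lambda^2},\qquad Y=\frac{|Q|^2}{\lambda^2}.
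\]
Taking squared moduli in the expression for $p$ and in~\eqref{eq:nu}, we get
\[
D\,\Pi=Y+s^2-2\beta^2X,\qquad D\,|\nabla\nu|^2=(1-\nu^2)(|\sigma|^4+Y)+2|\sigma|^2X.
\]
Hence $|\sigma|^2\Pi+\beta^2|\nabla\nu|^2=Y+s|\sigma|^2$. Together with~\eqref{eq:gauss} this yields
\begin{align*}
\sigma^2(K-\Delta\log\sigma)&=\sigma^2K-i\beta\sigma\Delta\nu-\beta^2|\nabla\nu|^2\\
&=\sigma\big[\sigma(D-4\beta^2\nu^2)+i\beta\nu(2D-4s)\big]-|\sigma|^2\Pi-\beta^2|\nabla\nu|^2\\
&=\sigma\big[\sigma(D-4\beta^2\nu^2)+i\beta\nu(2D-4s)-s\bar\sigma\big]-Y.
\end{align*}
Expanding the last bracket with $D=h^2+\beta^2$ gives $(h+i\beta\nu)^3=\sigma^3$. Since $(\log\sigma^2\lambda)_{w\bar w}=-\frac\lambda2(K-\Delta\log\sigma)$, equation~\eqref{eq:sinh} follows.

For an arbitrary surface, \eqref{eq:structure} and~\eqref{eq:gauss} differ from the equations just used by terms containing $\cH-H$ or $\nabla\cH$. We substituted these equations without differentiating them, so the last claim follows.
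\end{proof}

Thus, if $\cH\equiv H$ and $Q$ has no zeros, the function $\omega=\log(\sigma^2\lambda/|Q|)$ satisfies
\[
\Delta\omega+\sinh\omega=0\qquad\text{in the flat metric }4|Q||dw|^2.
\]

\begin{lem}\label{lem:multiplier}
On $C_H$ we have $\omega=0$ and $4|Q||dw|^2=|dx|^2$. For a unit vector $k\in\R^2$, the first variation of $\omega$ in the direction of the Jacobi field $\varphi=e^{i\langle k,x\rangle}$ is $\mu(k)\varphi$, where
\[
\mu(k)=-4k_2(\beta+\tau k_1-Hk_2).
\]
If $\langle k,(1,c)\rangle$ is an integer different from $\pm1$, then $\mu(k)\neq0$.
\end{lem}

\begin{proof}
Along a Jacobi field, \eqref{eq:nu} holds to first order. It gives
\[
|Q|/\lambda=\big|\,|\sigma|^2+(H+i\tau)\nu_w/A\,\big|.
\]
On $C_H$ with $w=x_1+ix_2$ we have $\nu=0$, $\lambda=1/(4h^2)$, and $A=-i/(4h)$. This proves the first claim. For real $\varphi$ the first variations are $\dot\nu=2h\,\partial_2\varphi$ and
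\[
\dot\omega=\frac{2i\beta}h\dot\nu-\frac1{h^2}\re\frac{(H+i\tau)\dot\nu_w}{A}
=\frac2h\big(i\beta\dot\nu+\tau\partial_1\dot\nu-H\partial_2\dot\nu\big).
\]
The formula for $\mu$ follows by complex linear extension.

Suppose $\mu(k)=0$. If $k_2=0$, then $\langle k,(1,c)\rangle=\pm1$. Otherwise $\tau k_1-Hk_2=-\beta$, so $Dk=-\beta(\tau,-H)\pm h(H,\tau)$ and
\[
\langle k,(1,c)\rangle=\frac h{H+h}\cdot\frac{-\beta\tau\pm(D+Hh)}D.
\]
This is not zero, because $\beta\tau<D$. Its modulus is less than $2$, because $\beta\tau+Hh\leq D$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Conservation laws}

The next lemma is classical and goes back to Miura, Gardner, and Kruskal~\cite{MGK68}. We need it for functions that do not solve any equation, so we recall the proof.

\begin{lem}\label{lem:laws}
For every $m\geq0$ there is a polynomial
\[
P_m(f)=\partial_w^{2m+1}f+\text{terms of degree at least two}
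\]
in the $w$-derivatives of a complex function $f$ with the following property. Each of $P_m(f)f_{w\bar w}$, $P_m(f)e^{-f}$, and $P_m(f)e^f$ has the form $\partial_wU+\partial_{\bar w}U'$, where $U$ and $U'$ are polynomials in $e^{\pm f}$ and the derivatives of $f$.
\end{lem}

\begin{proof}
Put $v=f_w/2$, and write $\equiv$ for equality modulo $w$-derivatives. The equation
\[
y_w+y^2+2vy=\zeta^2
\]
has a unique formal solution $y=\zeta-v+\sum_{j\geq1}y_j\zeta^{-j}$, whose coefficients are differential polynomials in $v$. Let $E=y+v-\zeta$, and let $P$ be its variational derivative with respect to $v$. Thus $\dot E\equiv P\dot v$ for every variation $\dot v$.

The choice $\dot v=v_{\bar w}$ gives $Pv_{\bar w}\equiv\partial_{\bar w}E$. For $\dot v=e^{-f}$ we have $\dot v_w=-2v\dot v$. Hence $\dot y=-\dot v$ solves the linearized equation $\dot y_w+2(y+v)\dot y+2y\dot v=0$, so $\dot E=0$ and $Pe^{-f}\equiv0$.

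The series $\zeta^2/y$ solves the equation with $-v$ in place of $v$, and $\zeta^2/y-v=y+v+(\log y)_w$. Thus $E(-v)\equiv E(v)$, and $P$ is odd in $v$. Replacing $f$ by $-f$ gives $Pe^f\equiv0$.

Finally, the parts of $y$ of degree one and two in $v$ satisfy
\[
y^{(1)}=-2\zeta(2\zeta+\partial_w)^{-1}v,\qquad(2\zeta+\partial_w)y^{(2)}=-y^{(1)}(y^{(1)}+2v).
\]
Integration by parts gives
\[
y^{(2)}\equiv2\zeta\,v(4\zeta^2-\partial_w^2)^{-1}v=\sum_{m\geq0}(2\zeta)^{-2m-1}v\,\partial_w^{2m}v.
\]
We can therefore take for $P_m$ the coefficient of $(2\zeta)^{-2m-1}$ in $P$.
\end{proof}

\section{Flexibility results}\label{sec:flex}

We now construct doubly periodic CMC graphs over $C_H$ in which many waves have independent phases. Throughout this section $\tau$ and an integer $d\geq4$ are fixed, and $\kappa$ is a parameter near $0$.

\subsection{Reduction on a resonant lattice}

Let $n=25^d$, and equip $\T^2=\R^2/(2\pi\Z)^2$ with the metric $G_0=n|dt|^2$. For a constant metric $G$ near $G_0$, define $c>0$ and $H$ by
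\[
1+c^2=G_{11},\qquad H=\frac\tau{2c}-\frac{\kappa c}{8\tau}.
\]
For small $|\kappa|$ we have $H>0$, and $c$ agrees with the constant in~\eqref{eq:constants}. Put $c_0=\sqrt{n-1}$. There is a unique vector $\gamma_2$ near $2\pi(-c_0,1)$ such that $x=(t_1\gamma_1+t_2\gamma_2)/(2\pi)$ pulls $|dx|^2$ back to $G$.

For fixed $\kappa$, the map $G\mapsto(H,\gamma_2)$ is a local diffeomorphism. Functions on $\T^2$ are the functions on $C_H$ invariant by the screw motion which translates by $\gamma_2$. Since $c_0$ is irrational, this screw motion has non-trivial rotational part.

For $l\in\Z^2$ write $e^{i\langle l,t\rangle}=e^{i\langle k,x\rangle}$. Then $|k|^2=G^{-1}(l)$, where $G^{-1}$ is the dual quadratic form, and $\langle k,(1,c)\rangle=l_1$. At $G=G_0$ we have $|k|=1$ exactly when $l_1^2+l_2^2=n$. By Jacobi's two-square theorem this equation has $4(2d+1)$ solutions
\[
\pm l^1,\dots,\pm l^M,\qquad M=4d+2.
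\]
None has $l_1=\pm1$, because $n-1$ is not a square. Let $k^j$ be the corresponding unit vectors and $e_j=e^{i\langle l^j,t\rangle}$. By Lemma~\ref{lem:multiplier}, the real numbers
\[
\mu_j^\pm=\mu(\pm k^j),\qquad b_j=\mu_j^+\mu_j^-
\]
are non-zero. They depend smoothly on $\kappa$. The kernel $V$ of $\Delta_{G_0}+1$ consists of the real functions $a=\sum_j(a_je_j+\bar a_j\bar e_j)$, and we set
\[
\cM a=\sum_j\big(\mu_j^+a_je_j+\mu_j^-\bar a_j\bar e_j\big).
\]

By~\eqref{eq:linear} and the implicit function theorem, for small $a\in V$ and $(G,\kappa)$ near $(G_0,0)$ there is a unique small function $\varphi$ with $\varphi-a\perp V$ whose graph satisfies
\[
R:=\frac{H-\cH}{2h^2}\in V.
\]
By elliptic regularity $\varphi$ is smooth, and it depends smoothly on $(a,G,\kappa)$. The construction commutes with the translations of $\T^2$. We have $\varphi=a+O(|a|^2)$, and the coefficient of $e_j$ in $R$ is
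\begin{equation}\label{eq:Rlinear}
R_j=\big(1-G^{-1}(l^j)\big)a_j+O(|a|^2).
\end{equation}
It remains to solve $R=0$.

\subsection{Structure of the reduced equation}

We first compare $R$ with the error in the sinh-Gordon equation.

\begin{lem}\label{lem:transfer}
There are a constant metric $\widetilde G$ on $\T^2$, a function $\omega\colon\T^2\to\C$, and a real linear map $\cL\colon V\to C^\infty(\T^2,\C)$, all depending smoothly on $(a,G,\kappa)$, such that
\begin{equation}\label{eq:transfer}
\Delta_{\widetilde G}\,\omega+\sinh\omega=\cL R.
\end{equation}
The metric $\widetilde G$ does not change when $a$ is translated. For $a=0$ we have $\omega=0$ and $\widetilde G=G$. If in addition $G=G_0$, then $D_a\omega=\cL=\cM$.
\end{lem}

\begin{proof}
Let $\Phi^i=t_i+u^i$ be harmonic for the induced metric of the graph, with $u^i$ periodic and of mean zero in $t$. Then $\Phi=(\Phi^1,\Phi^2)$ is a diffeomorphism of $\T^2$ which depends smoothly on the parameters and is the identity for $a=0$. We use it as a coordinate system. The Hodge star preserves the span of $d\Phi^1$ and $d\Phi^2$, so a constant complex combination $w$ of $\Phi^1$ and $\Phi^2$ is a conformal coordinate. Let $Q_0$ be the mean value of $Q$ in this coordinate, and set
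\[
\widetilde G=4|Q_0||dw|^2,\qquad\omega=\log\big(\sigma^2\lambda/|Q_0|\big).
\]
These definitions commute with translations, and Lemma~\ref{lem:multiplier} gives the values at $a=0$.

By Lemma~\ref{lem:sinh}, $Q_{\bar w}$ is a linear expression in $R$ and $\nabla R$, with coefficients depending smoothly on the parameters. Since $\partial_{\bar w}$ is invertible on functions of mean zero, $Q-Q_0$ is the value at $R$ of a linear map depending smoothly on the parameters. So is
\[
|Q|^2-|Q_0|^2=(Q-Q_0)\bar Q+Q_0(\bar Q-\bar Q_0).
\]
Now~\eqref{eq:sinh}, with its error terms, gives~\eqref{eq:transfer}.

At $a=0$ and $G=G_0$ the first variation of $R$ vanishes, hence so does that of $Q-Q_0$. Lemma~\ref{lem:multiplier} then gives $D_a\omega=\cM$. At $a=0$ and general $G$, the map $D_a\omega$ commutes with translations, so its complex linear extension sends $e_j$ to a multiple of $e_j$. Differentiating~\eqref{eq:transfer} and using~\eqref{eq:Rlinear}, we obtain
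\[
\big(1-G^{-1}(l^j)\big)\,D_a\omega(e_j)=\big(1-G^{-1}(l^j)\big)\,\cL e_j,
\]
and likewise for $\bar e_j$. The common factor is non-zero for a dense set of $G$. By continuity $\cL=D_a\omega$ at $G_0$.
\end{proof}

This determines the cubic part of the reduced equation up to a matrix of rank at most three.

\begin{lem}\label{lem:cubic}
Put $a=\eps u$ and $G^{-1}=G_0^{-1}+\eps^2\Gamma$, where $u\in V$ and the quadratic form $\Gamma$ range over bounded sets. Then $R_j=\eps^3F_j(u,\Gamma,\kappa,\eps)$ with $F_j$ smooth, and
\[
F_j(u,\Gamma,\kappa,0)=u_j\Big(-\Gamma(l^j)+\sum_kW_{jk}|u_k|^2\Big),\qquad W_{jk}=C_k(l^j)-\tfrac12b_j\delta_{jk},
\]
where the $C_k$ are real quadratic forms on $\R^2$ depending only on $\kappa$.
\end{lem}

\begin{proof}
The only translation invariant monomials in $a$ of degree one or two are the $|a_k|^2$. Hence there are quadratic forms $B_k$ with
\[
\widetilde G^{-1}=G_0^{-1}+\eps^2\Big(\Gamma+\sum_k|u_k|^2B_k\Big)+O(\eps^3).
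\]
Moreover, $\omega=\eps\cM u+O(\eps^2)$.

If three unit vectors in the plane add up to a unit vector $k$, then they are $k$, $k'$, and $-k'$ for some $k'$, in some order. There are six orders if $k'\neq\pm k$, and three otherwise. So the coefficient of $e_j$ in $\frac16(\cM u)^3$ is
\[
\mu_j^+u_j\Big(\sum_kb_k|u_k|^2-\tfrac12b_j|u_j|^2\Big).
\]
Put $C_k=b_kG_0^{-1}-B_k$ and recall that $G_0^{-1}(l^j)=1$. The coefficient of $e_j$ on the left of~\eqref{eq:transfer} is then
\[
\eps^3\mu_j^+u_j\Big(-\Gamma(l^j)+\sum_kW_{jk}|u_k|^2\Big)+O(\eps^4).
\]
On the right it is $\mu_j^+R_j+O(\eps|R|)$. Since all $\mu_j^+$ are non-zero, we get first $R=O(\eps^3)$ and then the claimed expansion. The quotient $R_j/\eps^3$ is smooth by Taylor's theorem.
\end{proof}

\subsection{Construction of the families}

\begin{prop}\label{prop:torus}
There are a set $S\subseteq\{1,\dots,M\}$ with $|S|\geq d+2$ and a metric $G_*$ arbitrarily close to $G_0$ with the following property. For all $(G,\kappa)$ near $(G_*,0)$ and all $\alpha\in(\R/2\pi\Z)^S$ there is a function $\varphi_\alpha$ on $\T^2$ whose graph has constant mean curvature $H$. It depends smoothly on $(\alpha,G,\kappa)$, and for $j\in S$ the coefficient of $e_j$ in $\varphi_\alpha$ is a positive multiple of $e^{i\alpha_j}$. The functions $\varphi_\alpha$ can be taken arbitrarily small.
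\end{prop}

\begin{proof}
We choose the active waves, solve for the amplitudes, and then show that the equations for the phases hold automatically.

\step{1} Choice of $S$.

Let $\kappa=0$. There is a sign $\varsigma$ such that $\varsigma b_j>0$ for at least $2d+1$ indices. Restrict $W$ and $\diag(b_j)$ to these indices. The quadratic forms on $\R^2$ form a space of dimension three, so $-2\diag(b_j)^{-1}W$ differs from the identity by a matrix of rank at most three.

The number $q$ of its non-zero eigenvalues, counted with multiplicity, is therefore at least $2d-2\geq d+2$. Their product is the sum of the principal $q\times q$ minors, so one of these minors is non-zero. We obtain a set $S$ with $|S|=q$ such that $(W_{jk})_{j,k\in S}$ is invertible and $\varsigma b_j>0$ for $j\in S$.

\step{2} The amplitudes.

Write $u_j=s_je^{i\alpha_j}$ for $j\in S$, and consider the system
\begin{equation}\label{eq:amplitudes}
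\re\big(e^{-i\alpha_j}F_j\big)=0\quad(j\in S),\qquad F_j=0\quad(j\notin S)
\end{equation}
in the unknowns $s_j>0$ for $j\in S$ and $u_j\in\C$ for $j\notin S$. Take $\eps=\kappa=0$ and
\[
\Gamma_*=\sum_{k\in S}\frac{C_k}{|b_k|}-\frac\varsigma2G_0^{-1},\qquad s_j=|b_j|^{-1/2}\quad(j\in S),\qquad u_j=0\quad(j\notin S).
\]
The bracket in Lemma~\ref{lem:cubic} then equals $0$ for $j\in S$ and $\varsigma/2$ for $j\notin S$. So~\eqref{eq:amplitudes} holds for every $\alpha$.

The Jacobian at this solution is block diagonal, with the invertible blocks $(2s_jW_{jk}s_k)_{j,k\in S}$ and $\frac\varsigma2\mathrm{Id}$. Since $\alpha$ ranges over a compact set, the implicit function theorem solves~\eqref{eq:amplitudes} smoothly for all $\alpha$ and all $(\Gamma,\kappa,\eps)$ near $(\Gamma_*,0,0)$.

\step{3} The phases.

For these solutions, $R_j=0$ if $j\notin S$, and $R_j=iq_je^{i\alpha_j}$ with real $q_j$ if $j\in S$. Lemma~\ref{lem:laws} and~\eqref{eq:transfer} give
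\[
\int_{\T^2}P_m(\omega)\,\cL R=0\qquad\text{for all }m\geq0.
\]
Choose the conformal coordinate of $\widetilde G$ to depend smoothly on the parameters. Define $\ell_j\in\C$ by $\partial_we_j=i\ell_je_j$ at $\widetilde G=G_0$. We have
\[
\cL R=\cM R+O\big(\eps\max|q_j|\big),\qquad P_m(\omega)=\eps\,\partial_w^{2m+1}\cM u+O(\eps^2).
\]
The waves $e_j$ and $\bar e_j$ contribute equally to the mean value of $\cM R\cdot\partial_w^{2m+1}\cM u$. Together they give $-2i(i\ell_j)^{2m+1}b_js_jq_j$. Therefore
\[
\sum_{j\in S}\ell_j^{2m+1}b_js_jq_j=O\big(\eps\max|q_j|\big),\qquad0\leq m<|S|.
\]
The numbers $\ell_j^2$ are distinct and non-zero, because $\ell_j$ is the value at $l^j$ of an injective real linear map. By Vandermonde's determinant, all $q_j$ vanish once $\eps$ is small, uniformly in the other parameters. Thus $R=0$.

Finally we fix one such $\eps>0$ and define $G_*$ by $G_*^{-1}=G_0^{-1}+\eps^2\Gamma_*$. As $\Gamma$ ranges over a neighborhood of $\Gamma_*$, the metric $G$ ranges over a neighborhood of $G_*$.
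\end{proof}

\begin{theo}\label{theo:flex}
For every $d$ there is $\delta>0$ such that the following holds.
\begin{enumerate}
\item If $0<\kappa<\delta\tau^2$, the Berger sphere $\EKT$ contains a smooth $d$-parameter family of pairwise non-congruent embedded CMC tori. They have the same mean curvature, area, and enclosed volume, and each has finitely many symmetries.
\item If $-\delta\tau^2<\kappa\leq0$, then $\EKT$ contains a smooth $d$-parameter family of pairwise non-congruent properly embedded CMC annuli. They have the same mean curvature and are invariant by a common screw motion, and each has a discrete symmetry group.
\end{enumerate}
\end{theo}

\begin{proof}
By scaling we may fix $\tau$, and we may assume $d\geq4$. Let $\Sigma_\alpha$ be the graph of the function $\varphi_\alpha$ from Proposition~\ref{prop:torus}.

\step{1} The closing condition.

For $\kappa\leq0$ we take $G=G_*$. For $\kappa>0$ we need $\varphi_\alpha$ to be invariant by $z\mapsto z+L$, that is, by the translation $(0,2hL)$. We keep the value of $c$, and hence the vector $\gamma_1$, belonging to $G_*$. Let $\gamma_2^*$ be the second vector belonging to $G_*$, and write $(0,1)=p_1\gamma_1+p_2\gamma_2^*$. Here $p_2\neq0$. Let $m_i$ be an integer nearest to $2hLp_i$ and put
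\[
\gamma_2=\frac{(0,2hL)-m_1\gamma_1}{m_2}.
\]
As $\kappa\to0$ we have $hL\to\infty$, so $\gamma_2\to\gamma_2^*$. For every small $\kappa>0$, Proposition~\ref{prop:torus} therefore applies to the corresponding metric $G$, and $(0,2hL)$ is a period. Then $\Sigma_\alpha$ is a small graph over an embedded Hopf torus, so it is an embedded torus.

\step{2} Area and volume.

Let $H$ vary slightly while $\kappa$ and the screw motion stay fixed. This is possible because $G$ ranges over an open set. Let $\mathcal E(\alpha,H)$ be the area minus $2H$ times the enclosed volume of one period of $\Sigma_\alpha$. By the first variation formula, $\partial_\alpha\mathcal E=0$, and $-\frac12\partial_H\mathcal E$ is the enclosed volume. So the volume does not depend on $\alpha$, and neither does the area.

\step{3} Congruence.

Suppose an isometry maps $\Sigma_\alpha$ to $\Sigma_{\alpha'}$. By Lemma~\ref{lem:axis}, $\varphi_{\alpha'}(t)=\varphi_\alpha(\pm t+t_0)$ for some $t_0$. Comparing Fourier coefficients gives
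\[
\alpha_j'=\pm\big(\alpha_j+\langle l^j,t_0\rangle\big)\pmod{2\pi},\qquad j\in S.
\]
The vectors $l^j$ with $j\in S$ span $\R^2$. So the translations act on the phases through a subtorus of dimension two, with discrete stabilizers. In particular, the symmetry group of $\Sigma_\alpha$ is discrete, and it is finite if $\kappa>0$.

The quotient by this subtorus is a torus of dimension $|S|-2\geq d$. Take in it a small $d$-disc that is disjoint from its image under $\alpha\mapsto-\alpha$. A smooth lift of this disc is the required family.
\end{proof}

\section{Non-periodic annuli}\label{sec:annuli}

We now drop the assumption of periodicity and regard the CMC equation as an evolution equation in $z$. In this section $\kappa\leq0$, and we put
\[
\rho=\sqrt{1+c^2},\qquad N=\lfloor\rho\rfloor.
\]

We use the center manifold theorem of Mielke~\cite{Mie88}, see also~\cite[Ch.~2--3]{HI11}, in the following form. Let $\mathcal A$ be a closed operator on a Hilbert space $\mathcal X$ with domain $\mathcal Z$. Assume that:
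\begin{itemize}
\item its spectrum on $i\R$ consists of finitely many eigenvalues of finite multiplicity;
\item the rest of its spectrum has positive distance from $i\R$;
\item $\|(\mathcal A-i\eta)^{-1}\|\leq C/|\eta|$ for all real $\eta$ with $|\eta|$ large.
\end{itemize}
Let $\mathcal N\colon\mathcal Z\to\mathcal X$ be smooth near $0$, with $\mathcal N(0)=0$ and $D\mathcal N(0)=0$. Then for each finite $k$ the equation $u'=\mathcal Au+\mathcal N(u)$ has a locally invariant $C^k$ manifold in $\mathcal Z$. It is a graph over a neighborhood of $0$ in the center subspace and is tangent to that subspace. It contains every solution that stays near $0$ for all times, and on it the equation reduces to an ordinary differential equation of class $C^k$. The reduction can be made equivariant under any group of unitary symmetries of the equation.

\begin{theo}\label{theo:moduli}
Suppose $\rho\notin\Z$, and let $n\geq2$ be an integer. Consider the graphs over $C_H$ of constant mean curvature $H$ which are invariant by the rotation through $2\pi/n$ and are uniformly close to $C_H$, together with sufficiently many derivatives. They are parameterized by a neighborhood of $0$ in a vector space of dimension $2+4\lfloor N/n\rfloor$. For $n=2$ this dimension is at least $2N$.
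\end{theo}

\begin{proof}
We must show that every small solution on the center manifold stays small for all $z$.

\step{1} The center manifold.

The equation $\cH=H$ can be solved for $\varphi_{zz}$. It takes the form above with $u=(\varphi,\varphi_z)$ and the Sobolev spaces $\mathcal X=H^{s+1}\times H^s$ and $\mathcal Z=H^{s+2}\times H^{s+1}$ of $2\pi/n$-periodic functions of $\theta$, where $s$ is large. The spectral hypotheses are checked on each Fourier mode in $\theta$ and follow from the ellipticity of $\Delta_x+1$.

The center subspace corresponds to the waves
\[
e^{i\langle k,x\rangle}=\exp i\big(-\langle k,(1,c)\rangle\theta+2hk_2z\big),\qquad|k|=1,\quad\langle k,(1,c)\rangle\in n\Z.
\]
Since $\rho\notin\Z$, each line $\langle k,(1,c)\rangle=j$ with an integer $|j|\leq N$ meets the unit circle transversally. So the eigenvalues are semisimple, and all these vectors satisfy $\langle k,(-c,1)\rangle\neq0$. They form $M=1+2\lfloor N/n\rfloor$ pairs $\pm k^j$. By Lemma~\ref{lem:multiplier}, $b_j=\mu(k^j)\mu(-k^j)\neq0$. In terms of the complex amplitudes $a_j$ of the waves, the reduced equation is
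\begin{equation}\label{eq:reduced}
a_j'=i\varpi_ja_j+O(|a|^2),\qquad\varpi_j=2hk_2^j.
\end{equation}

\step{2} First integrals.

Along a small solution, $Q\,dw^2$ is holomorphic and close to its value on $C_H$. Thus $2\sqrt Q\,dw$ is a closed form without zeros. It defines flat coordinates in which $\Delta\omega+\sinh\omega=0$. Let $\chi(z)$ be smooth, equal to $0$ for $z\leq-1$ and to $1$ for $z\geq1$. In these flat coordinates set
\[
\mathcal I_m=\int P_m(\chi\omega)\big(\Delta(\chi\omega)+\sinh(\chi\omega)\big),\qquad0\leq m<M.
\]
The integrand is supported in $|z|\leq1$. By Lemma~\ref{lem:laws} and Stokes' theorem, $\mathcal I_m$ is the difference of the periods of two closed $1$-forms, those belonging to $f=\omega$ and to $f=0$. It is therefore independent of $\chi$. Translating $\chi$ shows that it is a first integral of~\eqref{eq:reduced}.

The integrand involves finitely many derivatives of $\varphi$, and the equation expresses these by $\theta$-derivatives of $u$. So for large $s$ the function $\mathcal I_m$ is of class $C^k$ on the center manifold. It is invariant by rotations.

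\step{3} The quadratic parts.

The Taylor expansion of $\mathcal I_m$ starts with the quadratic form
\[
\int\partial_w^{2m+1}(\chi\dot\omega)\,(\Delta_x+1)(\chi\dot\omega)\,dx,
\]
where $w=x_1+ix_2$ and $\dot\omega$ is the first variation from Lemma~\ref{lem:multiplier}. This form is again independent of $\chi$. It is thus invariant by all translations in $x$, and hence it is a combination of the $|a_j|^2$.

To evaluate it, replace $\chi$ by $\chi(z/Z)$ and let $Z\to\infty$. For a unit vector $k$ we have
\begin{gather*}
(\Delta_x+1)\big(\chi e^{i\langle k,x\rangle}\big)=\big(2i\langle k,\nabla\chi\rangle+\Delta_x\chi\big)e^{i\langle k,x\rangle},\\
\int\chi\langle k,\nabla\chi\rangle\,dx=\pi\langle k,(-c,1)\rangle,
\end{gather*}
and all terms with two or more derivatives on $\chi$ tend to zero. With $\ell_j=(k_1^j-ik_2^j)/2$ we obtain
\[
\mathcal I_m=-4\pi i\sum_j(i\ell_j)^{2m+1}\langle k^j,(-c,1)\rangle\,b_j|a_j|^2+O(|a|^3).
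\]
By Vandermonde's determinant, the real parts of suitable linear combinations of the $\mathcal I_m$ are rotation invariant first integrals
\begin{equation}\label{eq:actions}
I_j=|a_j|^2+O(|a|^3).
\end{equation}
Their sum is positive definite near $0$. Hence every small solution of~\eqref{eq:reduced} exists and stays small for all $z\in\R$. The real dimension of the center manifold is $2M=2+4\lfloor N/n\rfloor$.
\end{proof}

\begin{theo}\label{theo:nonperiodic}
Suppose $c>\sqrt3$ and that $\sqrt{1-N^2/\rho^2}$ is irrational, which excludes only countably many $H$. Then there are properly embedded annuli of constant mean curvature $H$, arbitrarily close to $C_H$, which have only finitely many symmetries.
\end{theo}

\begin{proof}
The assumptions give $N\geq2$ and $\rho\notin\Z$. We apply the preceding proof with $n=N$. There are three pairs of waves, represented by
\[
k^0=\frac{(-c,1)}\rho,\qquad k^\pm=\frac{N(1,c)\pm\sqrt{\rho^2-N^2}\,(-c,1)}{\rho^2}.
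\]
The rotations fix $a_0$ and multiply $a_+$ and $a_-$ by the same phase. Moreover,
\[
\frac{\varpi_+-\varpi_-}{\varpi_0}=2\sqrt{1-N^2/\rho^2}=:\varrho_0
\]
is irrational.

Write $a_j=\eps s_je^{i\alpha_j}$. By~\eqref{eq:actions} and the implicit function theorem, for small $\eps>0$ the equations $I_0=I_+=I_-=\eps^2$ define an invariant $3$-torus. It is a graph $s_j=1+O(\eps)$ over the phases and depends continuously on $\eps$. On it, $\alpha_j'=\varpi_j+O(\eps)$.

The quotient by the rotations is a $2$-torus with coordinates $\alpha_0$ and $\alpha_+-\alpha_-$, on which $\alpha_0'>0$. The return map to the circle $\alpha_0=0$ is a homeomorphism, and the flow gives it a natural lift. By Poincar\'e's theory~\cite[Sec.~11.1]{KH95}, the rotation number of this lift is a continuous function of $\eps$. It tends to $\varrho_0$ as $\eps\to0$. By the intermediate value theorem it is irrational for some arbitrarily small $\eps$, and then the quotient flow has no periodic orbit.

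Let $\Sigma$ be the annulus given by an orbit on such a torus. By Lemma~\ref{lem:axis} its symmetries preserve the axis. A screw motion symmetry with non-zero vertical part would make the orbit periodic modulo rotations, so there is none. Only finitely many rotations preserve $\Sigma$, because $a_+\neq0$. The screw motions have index at most two in the symmetry group, which is therefore finite.
\end{proof}

\section{Bifurcation of screw motion tubes}\label{sec:tubes}

The tori of Section~\ref{sec:flex} require long fibers. We finish with a simpler construction that works in every non-round Berger sphere. Tubes and Delaunay type surfaces along non-degenerate closed geodesics were obtained by Mazzeo and Pacard~\cite{MP05} and by Ma~\cite{Ma14}. The closed geodesics of a Berger sphere are degenerate, and we use symmetry instead. Closed non-vertical geodesics always exist, for instance the horizontal ones.

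\begin{theo}\label{theo:tubes}
Let $\gamma$ be a closed non-vertical geodesic in a non-round Berger sphere. For every large integer $m$ there is a smooth family $\Sigma_t$, $|t|<t_0$, of embedded CMC tori near $\gamma$ with the following properties. The torus $\Sigma_0$ is a screw motion tube. For $t\neq0$, the torus $\Sigma_t$ is invariant by a cyclic group of order $m$, but by no $1$-parameter group of isometries.
\end{theo}

\begin{proof}
By~\cite[Lem.~2.1, Rem.~2.5]{KT24} we may assume that $\gamma$ is an orbit of $\partial_\theta+a\partial_z$ in the model~\eqref{eq:model}, at some radius $r_a$. All orbits of this field in the model close up after the same time $\Theta$. Its squared length
\[
E(r)=\sn^2(r)+\big(a-4\tau\sn^2(\tfrac r2)\big)^2
\]
satisfies $E'(r_a)=0$, because $\gamma$ is a geodesic. Moreover, $E$ is a quadratic polynomial in $\cs(r)$ with leading coefficient $(4\tau^2-\kappa)/\kappa^2\neq0$. Hence $E''(r_a)\neq0$.

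\step{1} Rescaling.

For $r_0$ near $r_a$ put $x=r-r_0$. Choose linear coordinates $(y,s)$ on the $(\theta,z)$-plane which are orthonormal at $r=r_0$ and satisfy $\partial_s=(\partial_\theta+a\partial_z)/\sqrt{E(r_0)}$. After magnification by $1/\eps$, the metric is
\[
dx^2+g_{r_0}(r_0+\eps x),
\]
where $g_{r_0}(r)$ is a constant metric in $(y,s)$. This depends smoothly on $(\eps,r_0)$ and is Euclidean for $\eps=0$. It is invariant by translations in $s$ and by $(x,y,s)\mapsto(x,-y,-s)$.

Consider the surfaces $x+iy=(1+\varphi)e^{i\vartheta}$, $s=\ell\psi/(2\pi)$, where $\varphi(\vartheta,\psi)$ is $2\pi$-periodic in both variables and $\varphi(-\vartheta,-\psi)=\varphi(\vartheta,\psi)$. At $\eps=0$, $\ell=2\pi$, and $\varphi=0$, the linearized mean curvature is $-\frac12(\partial_\vartheta^2+\partial_\psi^2+1)$. Its kernel on such functions is spanned by $\cos\psi$ and $\cos\vartheta$. By the implicit function theorem there is a unique small $\varphi$, with $\varphi-t\cos\psi$ orthogonal to the kernel, such that
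\[
\cH=\tfrac12+R_1\cos\psi+R_2\cos\vartheta.
\]
Here $R_1$ and $R_2$ are smooth functions of $(t,\ell,\eps,r_0)$.

\step{2} The two remaining equations.

For $t=0$, uniqueness shows that $\varphi$ is independent of $\psi$ and that $R_1=0$. So $R_1/t$ is smooth, and at $t=\eps=0$ it equals $\frac12(4\pi^2/\ell^2-1)$. We solve $R_1/t=0$ for $\ell=\ell(t,\eps,r_0)$.

Let $\mathcal E$ be the area minus the enclosed volume of one period. Its derivative under translation in $x$ is
\[
2R_2\int\cos\vartheta\,\langle\partial_x,\mathbf n\rangle\,dA,
\]
where $\mathbf n$ is the outer normal. The integral is close to $\pi\ell$. The same derivative equals $\eps$ times the variation of $\mathcal E$ under the change of metric $\dot g=g_{r_0}'(r_0+\eps x)$. Thus $R_2/\eps$ is smooth.

At $t=\eps=0$ the surface is the unit cylinder. The variations of area and volume are $\pi\ell(\dot g_{ss}+\frac12\dot g_{yy})$ and $\frac12\pi\ell(\dot g_{ss}+\dot g_{yy})$. Since $\dot g_{ss}=E'(r_0)/E(r_0)$, we find
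\[
\frac{R_2}\eps=\frac{E'(r_0)}{4E(r_0)}\qquad\text{at }t=\eps=0.
\]
As $E''(r_a)\neq0$, we can solve $R_2/\eps=0$ for $r_0=r_0(t,\eps)$.

\step{3} Closing and symmetries.

For large $m$, the equation $\eps\ell/\sqrt{E(r_0)}=\Theta/m$ has a small positive solution $\eps$ that depends smoothly on $t$. The surface then closes after $m$ periods. It is an embedded torus $\Sigma_t$ of mean curvature $1/(2\eps)$ in a thin tubular neighborhood of a closed orbit. It is invariant by translation in $s$ exactly when $t=0$.

Suppose a non-zero Killing field is tangent to $\Sigma_t$. The projection of $\Sigma_t$ is a proper closed subset of the base, and it is invariant by the rotation through the small angle $\Theta/m$ about the poles. If it were invariant by all rotations about another axis, conjugation would give a second such axis. These two circle groups would generate $\mathrm{SO}(3)$, which is impossible. So the Killing field is a constant combination of $\partial_y$ and $\partial_s$. Its $\partial_y$-component vanishes, for otherwise its orbits would leave the tubular neighborhood. Therefore $t=0$.
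\end{proof}

\end{document}
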